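\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Reg}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Throughput Optimal Routing with Order-Optimal Backlog\\ in Multi-hop Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how short the queues of a multi-hop network can be kept by a policy that does not know the traffic. The network may have many destinations, opportunistic forwarding, arbitrary activation constraints, and channels that are correlated across links. Arrival rates may change in every slot, subject only to a load of at most $1-\eps$. In a network of $N$ nodes, backpressure can build a queue of order $N/\eps$.

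We construct a Lyapunov function from a minimum-norm flow problem on the network graph. Its max-weight policy uses only the current backlogs and channels, and is throughput optimal. In networks of bounded degree and bounded link quality, it keeps the longest queue at $O(\eps^{-1}\log N)$. For fixed routes, a refinement keeps the entire backlog of each flow with $H$ hops at $O((H+\log N)/\eps)$. If $\eps$ is known, relay buffers of $O(1/\eps)$ packets per flow suffice on fixed routes, with no losses and no dependence on network size. Each of these three orders is matched, in the worst case, by a lower bound for all policies.
\end{abstract}

\section{Introduction}

A routing/scheduling policy is throughput optimal if it stabilizes a network whenever some policy can. We ask how short such a policy can keep the queues if, like backpressure \cite{TE,NU}, it sees only the current backlogs and channels. We use the general model of Naghshvar, Zhuang and Javidi \cite{NZJ}, which has random connectivity, activation constraints and several destinations.

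The difficulty is visible on a line of $H$ links, each on with probability $1/2$, at load $1-\eps$. If nodes forward whenever they can, each holds about $1/(2\eps)$ packets. Under backpressure the first node alone holds at least $H/(4\eps)$ (Proposition~\ref{prop:known}). Backpressure uses the backlog itself as the potential that drives packets forward, and this potential must fall at every hop. The resulting growth with route length is well known \cite{BSS,Stolyar}. On a line the remedy is obvious. With a choice of routes, interference and unknown rates, it is not.

Naghshvar et al.\ proposed to build the topology into the Lyapunov function. In this way they proved throughput optimality of ORCD, a single-destination policy designed for low delay \cite{GJ}. The backlog bound that their argument yields is exponential in $N$. Other policies have polynomial bounds. For backpressure on fixed routes, the bound of \cite[Thm.~3]{BSS} on the backlog of a flow of rate $\lambda$ is of order $FH_{\max}^2/(\lambda\eps)$, where $F$ is the number of flows. The balancing algorithm of \cite{AL} and the finite-buffer policies of \cite{GLS,LMS} use buffers that grow at least linearly with route length or network size. Delay linear in the number of hops is obtained in \cite{JS,HLW}, at the price of a constant fraction of the throughput. The proportional scheduler is throughput optimal on fixed routes \cite{BDW}, and its delay is estimated through a related continuous-time product-form network \cite{Walton}. If rates are constant, one can also measure them and optimize a static routing \cite{Gallager}, but this gives no guarantee when they change. We know of no earlier policy, in the generality of \cite{NZJ}, whose bound per queue is subpolynomial in the size of the network.

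We prove the following. Here $k$ is of order $\log N$ whenever the number of commodities and the mean time between on-states of a link are polynomial in $N$.
\begin{enumerate}
\item With adaptive routing, one stationary policy keeps all queues simultaneously at $O(\Delta k/\eps)$, where $\Delta$ is the degree of the node (Theorem~\ref{thm:main}).
\item With fixed routes, one stationary policy keeps the total backlog of every $H$-hop flow at $O((H+k)/\eps)$, whatever the degrees (Theorem~\ref{thm:fixed}).
\item With fixed routes and known $\eps$, relay buffers of size $O(1/\eps)$ support the fraction $1-\eps$ of the stability region without loss (Theorem~\ref{thm:buffer}).
\end{enumerate}
The first two policies do not know $\eps$. All three bounds hold at every time, even if an adversary who observes the queues chooses new rates in every slot. Theorem~\ref{thm:lower} shows that the orders $\eps^{-1}\log N$, $H/\eps$, $1/\eps$ and $\Delta/\eps$ are each unavoidable, even with constant, known rates.

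Our Lyapunov function accounts for the backlog by a stock at each node, an excess at each node, and a debt on each link. A random transmission is booked against the debt of its link. Its second-order cost is then proportional to the \emph{drop} of potential across the link, rather than to the potential itself. This removes the factor $H$. Several ingredients come from earlier work. Link debts resemble the virtual queues of Sinha and Modiano \cite{SM}, although ours are recomputed from the physical backlog. Safety stocks and perturbed max-weight rules appear in \cite{Maglaras,Meyn,HN}. Steep costs that imitate a maximum are standard in online routing \cite{AAFPW,AL}. Weights obtained by filtering backlogs over the graph are used in \cite{ZRJ}.

Section~\ref{sec:model} gives the model. Section~\ref{sec:adaptive} treats adaptive routing and Section~\ref{sec:fixed} fixed routes. Section~\ref{sec:opt} contains the lower bounds, and Section~\ref{sec:disc} lists what remains open. Longer proofs are in the appendix.

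We write $\|\cdot\|_k$ for the $\ell_k$ norm, $u\cdot v$ for the inner product and $\one$ for the all-ones vector. Constants $C$ depend only on the arrival bound $A_{\max}$, and constants $c>0$ are absolute.

\section{Problem Formulation}\label{sec:model}

Time is slotted. There are $N$ nodes and a finite set $\D$ of commodities. Commodity $d$ has a destination and a directed graph $G^d$ of links that it may use. Every node of $G^d$ has a directed path in $G^d$ to the destination. For unrestricted routing, take all links among the nodes that can reach the destination. Each node $i$ of $G^d$ other than the destination has a queue with backlog $Q_i^d(t)$. Let $\Delta_i^d$ be the number of neighbors of $i$ in $G^d$, ignoring directions.

The channel state $S(t)$ has a fixed law and is independent of the past. It determines a family $\Gamma(S(t))$ of sets of links that can transmit together. This family is closed under taking subsets, and no member has two links out of one node. Nothing else is assumed about interference or about correlation among links. This includes the local broadcast model of \cite{NZJ}, in which a node chooses the next hop after learning its potential forwarders. Let $\pi\in(0,1]$ satisfy
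\[
\Prob\big(\{e\}\in\Gamma(S(t))\big)\ge\pi\qquad\text{for every link }e.
\]

A decision $\mu=(\mu_{ij}^d)$ has an entry in $\{0,1\}$ for each link $(i,j)$ of each $G^d$. It is \emph{admissible} if each link carries at most one packet and the links used form a member of $\Gamma(S(t))$. A policy chooses an admissible decision that takes packets only from nonempty queues. Then
\[
Q_i^d(t+1)=Q_i^d(t)-\sum_j\mu_{ij}^d(t)+\sum_j\mu_{ji}^d(t)+A_i^d(t),\qquad Q(0)=0,
\]
where the arrivals are integers with $0\le A_i^d(t)\le A_{\max}$. A policy is \emph{stationary} if its decision depends only on $Q(t)$ and $S(t)$.

Let $\Reg$ be the set of rate vectors $\lambda\ge0$ for which some randomized admissible decision $\tilde\mu$, depending only on the channel state, satisfies
\begin{equation}\label{eq:region}
\E\Big[\sum_j\tilde\mu_{ij}^d-\sum_j\tilde\mu_{ji}^d\Big]\ge\lambda_i^d\qquad\text{for every queue }(i,d).
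\end{equation}
This is the usual stability region \cite{TE,NU}. A policy \emph{stabilizes} the network if the time average of the expected backlog stays bounded. It is \emph{throughput optimal} if it does so for all i.i.d.\ arrivals with rates in the interior of $\Reg$.

Let $\E_t$ denote expectation given the history up to $Q(t)$, excluding $S(t)$ and $A(t)$.

\begin{definition}
The traffic has \emph{margin} $\eps\in(0,1)$ if $\E_t A(t)\in(1-\eps)\Reg$ almost surely for every $t$.
\end{definition}

Thus arrivals may be correlated across queues, and their rates may depend on the entire past. I.i.d.\ traffic with rates in the interior of $\Reg$ has a positive margin.

For weights $w=(w_{ij}^d)$ put
\[
h(w)=\E\max_{\mu\text{ admissible}}w\cdot\mu,
\]
the expectation being over the channel state. Let $m$ be the number of queues plus the number of neighboring pairs in all the graphs $G^d$, so that $m\le N^2|\D|$. We fix
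\begin{equation}\label{eq:param}
a=A_{\max}+6,\qquad k=\Big\lceil\log_2\frac{4am^4}{\pi}\Big\rceil,\qquad \beta=\frac{\pi}{2m^3}.
\end{equation}
Note that $4\le k\le C\log(N|\D|/\pi)$.

\section{Adaptive Routing}\label{sec:adaptive}

\subsection{Covers}

Consider vectors $u=(x,y)\in\mathbb{R}^m$. There is one coordinate $x_i^d$ for each queue, and one coordinate $y_{ij}^d=-y_{ji}^d$ for each pair of neighbors in $G^d$.

\begin{definition}
The vector $u$ \emph{covers} $Q$ at scale $B$ if
\begin{equation}\label{eq:cover}
Q_i^d\le\Delta_i^d\,(B+x_i^d)+\sum_j y_{ij}^d\qquad\text{for every queue }(i,d).
\end{equation}
The Lyapunov function is
\begin{equation}\label{eq:L}
L(Q)=\min\{B\ge0:\text{ some $u$ with $\|u\|_k\le B$ covers $Q$ at scale $B$}\}.
\end{equation}
\end{definition}

Here $\Delta_i^dB$ is the stock of the queue, $\Delta_i^dx_i^d$ is its excess, and $y_{ij}^d$ is the number of packets that $i$ owes to $j$. Problem \eqref{eq:L} is a convex program. The function $L$ is convex, homogeneous of degree one and nondecreasing, and $L(Q)>0$ for $Q\ne0$. Since each coordinate of $u$ is at most $B$ in absolute value,
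\begin{equation}\label{eq:size}
Q_i^d\le3\Delta_i^d\,L(Q).
\end{equation}

For $Q\neq0$ and $B=L(Q)$, the \emph{least cover} of $Q$ is the unique cover at scale $B$ with the smallest $\ell_k$ norm. Write $\phi(r)=\operatorname{sgn}(r)|r/B|^{k-1}$, applied to vectors coordinatewise. The \emph{potential} of queue $(i,d)$ is $p_i^d=\phi(x_i^d)/\Delta_i^d$, computed from the least cover. Destinations have potential zero.

\begin{lemma}\label{lem:kkt}
The least cover satisfies $\|u\|_k=B$, $x\ge0$ and $\phi(y_{ij}^d)=p_i^d-p_j^d$. Every empty queue has potential zero.
\end{lemma}

The proof is in Appendix~\ref{app:kkt}.

\subsection{Cover Policies}

\begin{definition}
A \emph{cover policy} chooses, whenever $Q(t)\neq0$, a decision that maximizes $z\cdot\mu$, where $z_{ij}^d=p_i^d-p_j^d$. Ties may be broken in any way.
\end{definition}

By Lemma~\ref{lem:kkt}, a link of positive weight leaves a nonempty queue. The policy therefore attains the maximum over all admissible decisions. It never uses a negative weight, because $\Gamma$ is closed under subsets.

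\begin{remark}
With one destination and orthogonal channels, each node hands its packet to the potential forwarder of lowest potential, counting itself. A cover policy is then priority-based in the sense of \cite{NZJ}. The ranking need not agree with the order of the backlogs, so packets may move from a short queue to a longer one.
\end{remark}

\subsection{Overview of the Results}

\begin{theorem}\label{thm:main}
Under any cover policy and any traffic with margin $\eps$, for all $t$ and all $s\ge0$,
\[
\Prob\Big(\max_{i,d}\frac{Q_i^d(t)}{\Delta_i^d}>\frac{C(k+s)}{\eps}\Big)\le e^{-s}.
\]
In particular, cover policies are throughput optimal, and
\[
\sup_t\ \E\max_{i,d}\frac{Q_i^d(t)}{\Delta_i^d}\le\frac{C\log(N|\D|/\pi)}{\eps}.
\]
\end{theorem}

For one destination and $M$ links, the total backlog is thus $O(Mk/\eps)$.

\begin{remark}\label{rem:free}
The proof uses the policy only when $L(Q)\ge3456ka$. Any other rule, such as shortest-path routing or ORCD, may be used below that level. The proof also uses only the conditional law of the current channel state. That law may therefore vary with the past, provided that $\pi$ remains valid and the margin holds for the current region $\Reg$.
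\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma bounds the change of $L$ in one slot. About covers it uses only the following \emph{shift property}: if $(x,y)$ covers $Q$ at scale $B$, then $(x-\delta\one,y)$ covers $Q$ at scale $B+\delta$, for $\delta$ of either sign.

\begin{lemma}\label{lem:step}
Let $u=(x,y)$ satisfy $x\ge0$ and $\|u\|_k=B\ge144ka$. Put
\begin{equation}\label{eq:gamma}
\gamma=\frac{144ka}{B},\qquad W=1+\one\cdot\phi(x).
\end{equation}
Suppose that $u+v$ covers $Q'$ at scale $B$, that $\|v\|_\infty\le a$, and that $\sum_n|\phi(u_n)v_n|\le V\le aW$. Then
\[
\delta=\frac{\phi(u)\cdot v+\gamma(V+\beta)}{W}
\]
satisfies $L(Q')\le B+\delta$ and $|\delta|\le4a$.
\end{lemma}

The second lemma turns a relative drift into a tail bound. Put $B_0=3456ka/\eps$, so that $B\ge B_0$ means $\gamma\le\eps/24$.

\begin{lemma}\label{lem:tail}
Let $B(t)=L(Q(t))$ satisfy $B(t+1)\le B(t)+a$. Suppose that on the event $B(t)\ge B_0$ there are random variables $U,D\ge0$ with
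\[
B(t+1)\le B(t)+U-D,\quad |U-D|\le4a,\quad \E_tU\le\Big(1-\frac\eps2\Big)\E_tD,\quad \frac{\beta}{2m}\le\E_tD\le a.
\]
Then $\Prob\big(B(t)>3600a(k+s)/\eps\big)\le e^{-s}$ for all $t$ and $s\ge0$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:step} and~\ref{app:tail}. By \eqref{eq:size}, it remains to verify the hypotheses of Lemma~\ref{lem:tail}.

In one slot, queue $(i,d)$ grows by at most $A_{\max}+\Delta_i^d\le a\Delta_i^d$. A cover of $Q(t)$ at scale $B(t)$ therefore covers $Q(t+1)$ at scale $B(t)+a$. Hence $B(t+1)\le B(t)+a$.

Now let $B=B(t)\ge B_0$, and let $u$ be the least cover of $Q(t)$. Add $A_i^d/\Delta_i^d$ to $x_i^d$. For each packet of commodity $d$ sent from $i$ to $j$, subtract one from $y_{ij}^d$. Call the resulting change $v$. Both sides of \eqref{eq:cover} change by the same amount, so $u+v$ covers $Q(t+1)$ at scale $B$. Also $\|v\|_\infty\le a$. By Lemma~\ref{lem:kkt}, and since no negative weight is used,
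\[
\phi(u)\cdot v=p\cdot A-z\cdot\mu,\qquad \sum_n|\phi(u_n)v_n|\le V:=p\cdot A+z\cdot\mu .
\]
Each queue sends at most one packet, and $z_{ij}^d\le p_i^d$. Thus $V\le(A_{\max}+1)\,\one\cdot p\le aW$. Lemma~\ref{lem:step} applies, and $\delta=U-D$ with
\begin{equation}\label{eq:UD}
U=\frac{(1+\gamma)\,p\cdot A+\gamma\beta}{W},\qquad D=\frac{(1-\gamma)\,z\cdot\mu}{W}\le a .
\end{equation}

Let $h=h(z)$, which equals $\E_t\,z\cdot\mu$. Multiplying \eqref{eq:region} by $p_i^d\ge0$ and summing gives $p\cdot\lambda\le\E\,z\cdot\tilde\mu\le h$ for every $\lambda\in\Reg$. Hence
\[
\E_t\,p\cdot A\le(1-\eps)h .
\]

Next we bound $h$ from below. Since $\|u\|_k=B$, some coordinate has $|\phi(u_n)|\ge1/m$. Whether it belongs to $x$ or to $y$, some queue then has potential at least $1/m^2$. A directed path of at most $m$ links leads from that queue to its destination, so one of these links has weight at least $1/m^3$. That link is available with probability at least $\pi$. Thus $h\ge2\beta$.

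Since $W\le2m$ and $\gamma\le1/2$, we get $\E_tD\ge\beta/(2m)$. Finally, $\gamma\le\eps/24$ gives
\[
W\E_tU\le(1-\eps+2\gamma)h\le\Big(1-\frac\eps2\Big)(1-\gamma)h=\Big(1-\frac\eps2\Big)W\E_tD .
\]
This proves Theorem~\ref{thm:main}.

\section{Fixed Routes}\label{sec:fixed}

Now let each $G^d$ be a path of $H_d$ links, with arrivals only at its first node. We call $d$ a \emph{flow}. Let $Q_j^d$ be the backlog waiting for hop $j$, and $\mu_j^d$ the decision for that hop. Flows may share links and interfere in any way.

Theorem~\ref{thm:main} gives $O(H_dk/\eps)$ packets per flow. The factor $k$ arises because the stock of a node must exceed the difference between its incoming and outgoing debts. We remove it by making the debts vary slowly along the route.

\subsection{Smooth Covers}

We omit $d$ when only one flow is involved. Let $T$ be the identity plus the Laplacian of the path on $\{1,\dots,H\}$:
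\[
(T\xi)_j=\xi_j+\sum_{l:\,|l-j|=1}(\xi_j-\xi_l).
\]
Write $\bar y=T^{-1}y$.

\begin{lemma}\label{lem:T}
The matrix $T^{-1}$ is symmetric, with positive entries and unit row sums. Moreover:
\begin{enumerate}
\item[(i)] $\max_j|\bar y_j-\bar y_{j+1}|\le\max_j|y_j-y_{j+1}|$.
\item[(ii)] If $z\ge0$ and $\zeta=T^{-1}z$, then $\one\cdot\zeta=\one\cdot z$ and $\sum_{|l-j|=1}\zeta_l\le3\zeta_j$ for all $j$.
\item[(iii)] For such $\zeta$ and all $\mu\ge0$, $\sum_j\zeta_j|(T\mu)_j|\le6\,\zeta\cdot\mu$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:T}.

Put $\theta_1=1$ and $\theta_l=2/k$ for $l\ge2$. A vector $u=(x_j^d,y_j^d)\in\mathbb{R}^m$ is a \emph{smooth cover} of $Q$ at scale $B$ if, for every flow and every hop $j$,
\begin{equation}\label{eq:smooth}
Q_1+\dots+Q_j\le\bar y_j+\sum_{l\le j}\theta_l(B+x_l).
\end{equation}
In this subsection, $L$ and the least cover are defined as before, but with smooth covers. The shift property holds, so Lemmas~\ref{lem:step} and~\ref{lem:tail} remain valid.

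As in Appendix~\ref{app:kkt}, the least cover has norm $B=L(Q)$. The Karush--Kuhn--Tucker conditions give multipliers $z_j\ge0$, which vanish where \eqref{eq:smooth} is strict, such that
\begin{equation}\label{eq:kkt2}
\phi(y)=\zeta:=T^{-1}z,\qquad \phi(x_l)=\theta_l\sum_{j\ge l}z_j .
\end{equation}
In particular $x,y\ge0$. The potential of the flow is $p=\phi(x_1)=\one\cdot z=\one\cdot\zeta$. With $\gamma$ as in \eqref{eq:gamma}, give hop $j$ the weight
\begin{equation}\label{eq:w}
w_j=z_j-6\gamma\zeta_j .
\end{equation}
A \emph{smooth cover policy} maximizes $w\cdot\mu$, summed over all flows.

\begin{theorem}\label{thm:fixed}
Under any smooth cover policy and any traffic with margin $\eps$, for each $t$ and $s\ge0$, with probability at least $1-e^{-s}$ all flows satisfy
\[
\sum_jQ_j^d(t)\le C\Big(1+\frac{H_d}{k}\Big)\frac{k+s}{\eps}.
\]
In particular, the policy is throughput optimal, and $\sup_t\E\sum_jQ_j^d(t)\le C(H_d+k)/\eps$ for every flow.
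\end{theorem}

By Little's law, a flow of constant rate $\lambda_d$ has mean delay $O((H_d+k)/(\lambda_d\eps))$.

\begin{IEEEproof}
Constraint \eqref{eq:smooth} with $j=H$ gives $\sum_jQ_j\le(3+4H/k)L(Q)$. So we again verify the hypotheses of Lemma~\ref{lem:tail}. In one slot the left side of \eqref{eq:smooth} grows by at most $A_{\max}$. Since $\theta_1=1$, this gives $B(t+1)\le B(t)+a$. From now on let $B=B(t)\ge B_0$.

\emph{Empty queues.} By Lemma~\ref{lem:T}(ii), adjacent entries of $\zeta$ are within a factor $3$ of each other. Since $y_j=B\zeta_j^{1/(k-1)}\le B$, adjacent entries of $y$ differ by at most $B\ln3/(k-1)<2B/k$. By Lemma~\ref{lem:T}(i), so do those of $\bar y$. The right side of \eqref{eq:smooth} is therefore positive and strictly increasing in $j$. If $Q_j=0$, constraint $j$ is consequently strict, so $z_j=0$ and $w_j\le0$. It follows that $\E_t\,w\cdot\mu=h:=h(w)$.

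\emph{One slot.} For each flow, add its arrivals $A$ to $x_1$ and subtract $T\mu$ from $y$. This change $v$ produces a smooth cover of $Q(t+1)$ at scale $B$, and $\|v\|_\infty\le a$. Summing over flows and using \eqref{eq:kkt2} and Lemma~\ref{lem:T}(iii),
\[
\phi(u)\cdot v=p\cdot A-z\cdot\mu,\qquad
\sum_n|\phi(u_n)v_n|\le V:=p\cdot A+6\,\zeta\cdot\mu\le a\sum_dp^d\le aW .
\]
Lemma~\ref{lem:step} gives $\delta=U-D$, with $U$ as in \eqref{eq:UD} and $D=w\cdot\mu/W\in[0,1]$.

\emph{Drift.} The weights of flow $d$ sum to $(1-6\gamma)p^d$. If $\lambda\in\Reg$, the rule in \eqref{eq:region} serves every hop of flow $d$ at rate at least $\lambda_d$. Delete the hops of negative weight from this rule. This shows $h\ge\sum_d\lambda_d\sum_j\max(w_j^d,0)\ge(1-6\gamma)\,p\cdot\lambda$. We may also serve only the hop of largest weight. Together these comparisons give
\begin{equation}\label{eq:two}
\E_t\,p\cdot A\le\frac{1-\eps}{1-6\gamma}\,h,\qquad h\ge\frac{\pi}{2m}\max_dp^d .
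\end{equation}
By \eqref{eq:kkt2}, every coordinate of $\phi(u)$ is at most the potential of its flow. Some coordinate is at least $1/m$, so $h\ge\beta$ and $\E_tD\ge\beta/(2m)$. Since $(1+\gamma)/(1-6\gamma)\le1+10\gamma$ for $\gamma\le1/24$,
\begin{equation}\label{eq:gap}
W\E_tU=(1+\gamma)\E_t\,p\cdot A+\gamma\beta\le(1-\eps+11\gamma)h\le\Big(1-\frac\eps2\Big)h .
\end{equation}
Lemma~\ref{lem:tail} completes the proof.
\end{IEEEproof}

\subsection{Finite Relay Buffers}

We now take the setting of \cite{GLS,LMS}. The first queue of each flow is unbounded, the others (the \emph{relay queues}) have finite buffers, and no packet may be lost.

\begin{theorem}\label{thm:buffer}
For every integer $b\ge1$ there is a stationary policy under which no relay queue ever exceeds $4b$ packets, and such that for all traffic with margin $\eps\ge24a/b$,
\[
\sup_t\ \E\max_dQ_1^d(t)\le b\ln\frac{60m^3}{\eps\pi}.
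\]
\end{theorem}

\begin{IEEEproof}
Let $\Psi(Q)$ be the minimum of $b\sum_{d,j}e^{y_j^d/b}$ subject to
\begin{equation}\label{eq:buf}
Q_1+\dots+Q_j\le\bar y_j+2b(j-1)\qquad\text{for all flows and hops.}
\end{equation}
The minimum is attained. Indeed, $y$ is bounded above on a sublevel set, and then bounded below because $T^{-1}$ has positive entries. The multipliers $z\ge0$ satisfy $T^{-1}z=\zeta$, where $\zeta_j=e^{y_j/b}$. Put $p=\one\cdot z$ for each flow, so that $\Psi=b\sum_dp^d$. Define $w$ by \eqref{eq:w} with $\gamma=a/b$. The policy maximizes $w\cdot\mu$ using only nonempty queues and hops of positive weight.

By Lemma~\ref{lem:T}, adjacent entries of $\bar y$ differ by at most $b\ln3<2b$. The right side of \eqref{eq:buf} therefore increases from $j-1$ to $j$ by an amount in $(0,4b)$. If hop $j-1$ transmits, then $z_{j-1}>0$, so constraint $j-1$ is tight and $Q_j<4b$. This proves the buffer bound.

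If $Q_j=0$ with $j\ge2$, constraint $j$ is strict and $z_j=0$. If $Q_1=0$ and $z_1>0$, then $\bar y_1=0$, so $y_1\le2b$ and $z_1\le2\zeta_1\le2e^2<15$. Excluding empty queues thus costs at most $15$ per flow, and $\E_t\,w\cdot\mu\ge h-15m$, where $h=h(w)$.

The vector $y+v$, with $v=A\one-T\mu$ for each flow, is feasible for $Q(t+1)$. Moreover $\|v\|_\infty\le a\le b$. Using $e^r\le1+r+r^2$ for $|r|\le1$ and Lemma~\ref{lem:T}(iii),
\[
\Psi(Q(t+1))-\Psi(Q(t))\le\zeta\cdot v+\gamma\sum_n\zeta_n|v_n|\le(1+\gamma)\,p\cdot A-w\cdot\mu .
\]
Since $\gamma\le\eps/24$, the derivation of \eqref{eq:two} applies unchanged. As in \eqref{eq:gap}, it gives $(1+\gamma)\E_t\,p\cdot A\le(1-\eps/2)h$. It also gives $h\ge\pi\Psi/(2m^2b)$. Hence
\[
\E_t\Psi(Q(t+1))\le\Big(1-\frac{\eps\pi}{4m^2b}\Big)\Psi(Q(t))+15m .
\]
As $\Psi(0)\le bm$, induction yields $\E\Psi(Q(t))\le60m^3b/(\eps\pi)$. Finally, $Q_1\le\bar y_1\le\max_jy_j\le b\ln(\Psi/b)$ for every flow. Jensen's inequality gives the claim.
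\end{IEEEproof}

\section{Optimality and Comparison with Known Policies}\label{sec:opt}

\subsection{Lower Bounds for All Policies}

The \emph{$H$-line} is a single flow over $H$ links without interference. The links are on independently with probability $1/2$, and arrivals are Bernoulli with rate $(1-\eps)/2$.

The \emph{$\Delta$-relay network} has $\Delta$ sources, $\Delta$ relays and one destination, without interference. Every source has a link to every relay. In each slot one relay is chosen uniformly at random, and only the source links into that relay are on. The links from the relays to the destination are always on. Each source has Bernoulli arrivals of rate $1-\eps$.

In both networks the arrivals are independent of the channels and have margin $\eps$.

\begin{theorem}\label{thm:lower}
Let $\eps\le1/20$. The following hold for every stabilizing policy, including those that know all statistics and keep the whole history. Backlogs are limiting upper time averages of expectations.
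\begin{enumerate}
\item[(a)] On the $H$-line, the total backlog is at least $cH/\eps$.
\item[(b)] On $n$ independent copies of the $1$-line, the longest queue is at least $c(\ln n)/\eps$.
\item[(c)] On the $2$-line, the relay backlog is at least $c/\eps$.
\item[(d)] On the $\Delta$-relay network with $\Delta\ge2$, the relays together hold at least $c\Delta^2/\eps$.
\end{enumerate}
\end{theorem}

The proof uses classical queueing arguments and is in Appendix~\ref{app:lower}. Consider networks with $|\D|$ and $1/\pi$ polynomial in $N$. By (b) and Theorem~\ref{thm:main}, the best possible worst-case bound on the longest queue at bounded degree is $\Theta(\eps^{-1}\log N)$. By (d), the linear dependence on the degree is necessary. The total $O(Mk/\eps)$ for one destination is thus within the factor $k$ of the best possible, in dense graphs as well as sparse ones. By (a) and (b), both terms of the simultaneous bound in Theorem~\ref{thm:fixed} are necessary. By (c), the buffer size in Theorem~\ref{thm:buffer} is optimal up to a constant.

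\subsection{Known Routing Policies}

The gap to earlier policies is not an artifact of their analysis.

\begin{proposition}\label{prop:known}
On the $H$-line:
\begin{enumerate}
\item[(a)] For $\eps\le1/6$, backpressure has stationary mean $\E Q_1\ge H/(4\eps)$.
\item[(b)] For $H\ge2$ and $\eps=1/(2H)$, every $f$-policy of \cite{NZJ} in which a node keeps its packet on a tie has time-average backlog at least $2^{H-3}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:known}. On the same network, every cover policy keeps the longest queue at $O(\eps^{-1}\log(2H))$, however it breaks ties.

\section{Discussion and Future Work}\label{sec:disc}

At bounded degree, routing over many hops under unknown and changing traffic requires no longer queues, in order of magnitude, than serving $N$ isolated links. On fixed routes, each further hop costs $O(1/\eps)$ packets, as it does on an isolated line.

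These bounds are optimal in the worst case over networks. We do not claim optimality for each network, and the constants have not been optimized. The potentials are computed centrally, and the max-weight step is the same problem as for backpressure, so it can be computationally hard. Three questions remain. The first is whether the factor $k$ can be removed from the total backlog under adaptive routing. The second is whether the degree factor is needed when the channels of different transmitters are independent and orthogonal; Theorem~\ref{thm:lower}(d) uses correlated channels. The third is how much of the improvement survives when nodes exchange only a few local messages per slot.

\appendices

\section{Proof of Lemma~\ref{lem:kkt}}\label{app:kkt}

By definition $\|u\|_k\le B$. Suppose the inequality is strict. For small $\delta>0$, the vector $(x+\delta\one,y)$ covers $Q$ at scale $B-\delta$ and has norm at most $B-\delta$. This contradicts $B=L(Q)$.

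The least cover minimizes the differentiable convex function
\[
F(u)=\frac{\|u\|_k^k}{kB^{k-1}}
\]
under the linear constraints \eqref{eq:cover}, and $\nabla F(u)=\phi(u)$. The Karush--Kuhn--Tucker conditions give multipliers $p_i^d\ge0$ with $\phi(x_i^d)=\Delta_i^dp_i^d$ and $\phi(y_{ij}^d)=p_i^d-p_j^d$. These multipliers are the potentials, and $x\ge0$.

If $p_i^d>0$, then $x_i^d>0$ and the constraint is tight. Each of its $\Delta_i^d$ terms $y_{ij}^d$ is at least $-B$. Hence $Q_i^d\ge\Delta_i^dx_i^d>0$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

Put $\eta=2^{1-k}$ and $\omega_n=|\phi(u_n)|$. By \eqref{eq:param}, $am\eta\le\beta\le1$.

For $r\ge1/2$ we have $(r+1/k)^{k-2}\le e^2r^{k-2}\le15r^{k-1}$. By monotonicity, $(r+1/k)^{k-2}\le15(r^{k-1}+\eta)$ for all $r\ge0$. Taylor's theorem, applied to each coordinate, now gives
\begin{equation}\label{eq:taylor}
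F(u+\xi)\le F(u)+\phi(u)\cdot\xi+\frac{8k}{B}\sum_n(\omega_n+\eta)\xi_n^2
\qquad\text{if }\|\xi\|_\infty\le B/k .
\end{equation}

Let $\tilde V=V+\beta\le2aW$. Since $\gamma\le1$, we have $|\delta|W\le2\tilde V$. Hence $|\delta|\le4a$ and $\delta^2W\le8a\tilde V$.

Take $\xi=v-\delta(\one,0)$. Then $\|\xi\|_\infty\le5a\le B/k$, and $u+\xi$ covers $Q'$ at scale $B+\delta>0$. We have $\sum_n(\omega_n+\eta)v_n^2\le aV+a^2m\eta\le a\tilde V$. The sum of $\omega_n+\eta$ over the $x$-coordinates is at most $W$. So the last term of \eqref{eq:taylor} is at most
\[
\frac{16k}{B}\big(a\tilde V+\delta^2W\big)\le\frac{144ka}{B}\tilde V=\gamma\tilde V .
\]
Since $F(u)=B/k$, we obtain
\[
F(u+\xi)\le\frac Bk+\phi(u)\cdot v-\delta(W-1)+\gamma\tilde V=\frac Bk+\delta\le\frac{(B+\delta)^k}{kB^{k-1}},
\]
where the last step is Bernoulli's inequality. Thus $\|u+\xi\|_k\le B+\delta$, and so $L(Q')\le B+\delta$. \hfill$\blacksquare$

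\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

Let $\alpha=\eps/(32a)$ and $r_t=\alpha(B(t)-B_0)$. Define $G(r)=e^r-1-r$ for $r\ge0$, and $G(r)=0$ for $r<0$. This function is nondecreasing, and
\[
G(r+\xi)\le G(r)+(e^r-1)\xi+e^r\xi^2\qquad\text{for }r\ge0,\ |\xi|\le1/2 .
\]

Suppose $r_t\ge0$. Write $\delta=U-D$ and $\bar D=\E_tD$. Then $|\alpha\delta|\le1/8$, $\E_t\delta\le-\eps\bar D/2$, and $\E_t\delta^2\le4a\,\E_t(U+D)\le8a\bar D$. Therefore
\[
\E_tG(r_{t+1})-G(r_t)\le\frac{\alpha\eps\bar D}{4}\,(2-e^{r_t})
\le\frac{\alpha\eps\bar D}{4}\big(1-G(r_t)\big)
\le\frac{\alpha\eps}{4}\Big(a-\frac{\beta}{2m}G(r_t)\Big).
\]
If $r_t<0$, then $G(r_t)=0$ and $G(r_{t+1})\le(\alpha a)^2\le\alpha\eps a/4$. So the final bound holds in this case too.

Since $G(r_0)=0$, induction gives $\E G(r_t)\le2ma/\beta\le2^k$. As $e^r\le2G(r)+2$, we get $\E e^{r_t}\le2^{k+2}$. By Markov's inequality, $\Prob(r_t>k+2+s)\le e^{-s}$. Finally,
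\[
B_0+\frac{k+2+s}{\alpha}\le\frac{3600a(k+s)}{\eps},
\]
which proves the lemma. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:T}}\label{app:T}

The matrix $T$ is symmetric and $T\one=\one$. The matrix $P=I-T/3$ is nonnegative and irreducible, with row sums $2/3$. Hence $T^{-1}=\frac13\sum_{n\ge0}P^n$ has positive entries. It is symmetric and has unit row sums.

For (i), let $g_j=\bar y_j-\bar y_{j+1}$ for $1\le j<H$, and $g_0=g_H=0$. Then $y_j-y_{j+1}=3g_j-g_{j-1}-g_{j+1}$. At an index that maximizes $|g_j|$, the right side has absolute value at least $|g_j|$.

For (ii), the identity follows from the unit column sums. Also $\zeta\ge0$, and $0\le z_j\le3\zeta_j-\sum_{|l-j|=1}\zeta_l$.

For (iii), the triangle inequality bounds the left side by $\sum_j\mu_j\big(3\zeta_j+\sum_{|l-j|=1}\zeta_l\big)$. Now apply (ii). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

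\emph{Parts (a) and (b).} By induction on time, forwarding whenever possible maximizes the cumulative number of transmissions on every link of a line. It suffices to consider that policy.

The first queue is then a birth--death chain. Its stationary law satisfies
\[
\Prob(Q\ge j)=(1-\eps)\Big(\frac{1-\eps}{1+\eps}\Big)^{j-1}\quad(j\ge1),\qquad \E Q=\frac{1-\eps^2}{2\eps}.
\]
By \cite{HB}, the stationary departure process of a stable queue with Bernoulli arrivals and independent Bernoulli service is Bernoulli with the arrival rate. So every queue of the line has this law, which proves (a).

For (b), take $j=1+\lfloor(\ln n)/(3\eps)\rfloor$. Since $(1-\eps)/(1+\eps)\ge e^{-3\eps}$, each of the $n$ independent queues is at least $j$ with probability at least $(1-\eps)/n$. The longest is at least $j$ with probability at least $1/2$.

\emph{Parts (c) and (d).} In case (c) put $\Delta=1$. Let $\tau=\lceil\Delta/(400\eps^2)\rceil$, so that $\Delta\le\tau\le\Delta/(200\eps^2)$. Call a slot in which a link is on an \emph{opportunity} of that link. Fix a relay with backlog $R$ and a window $[t,t+\tau)$. Let $Z$ be the number of incoming opportunities in the window minus the number of outgoing ones. Let $I$ count the unused opportunities of both kinds. Then
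\begin{equation}\label{eq:window}
R(t)+R(t+\tau)\ge|Z|-I .
\end{equation}

In both cases $Z/\Delta$ is a centered binomial variable with variance $\sigma^2\ge\tau/(2\Delta)\ge1/2$. Its fourth moment is at most $3\sigma^4+\sigma^2\le5\sigma^4$. H\"older's inequality gives $\E|Z|\ge\Delta\sigma/\sqrt5\ge0.3\sqrt{\Delta\tau}$.

Stability provides arbitrarily large times at which the expected backlog is bounded by one constant. Up to such a time, each of the two layers of links has carried all but $O(1)$ of the expected arrivals. The expected fraction of its opportunities left unused therefore tends to $\eps$. Averaged over the relays and over all windows up to these times, $\E I$ is at most $2\eps\tau+o(1)$. By \eqref{eq:window}, twice the average backlog per relay is at least
\[
0.3\sqrt{\Delta\tau}-2\eps\tau\ge\frac{0.015\Delta}{\eps}-\frac{0.01\Delta}{\eps}=\frac{\Delta}{200\eps}.
\]
This proves (c) and (d). \hfill$\blacksquare$

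\section{Proof of Proposition~\ref{prop:known}}\label{app:known}

(a) Put $Q_{H+1}=0$, $g_j=Q_j-Q_{j+1}$ and $\mu_0=A$. Backpressure uses link $j$ when it is on and $g_j\ge1$. The quantity $g_j$ decreases only when link $j$ is used, and then by at most $2$. So $g_j\ge-1$ always.

By the usual quadratic drift bound \cite{TE}, $\|Q\|_2$ has uniformly negative drift outside a bounded set. It also has bounded jumps, so the stationary law has all moments \cite{Hajek}. In stationarity each link carries rate $(1-\eps)/2$, whence $\Prob(g_j\ge1)=1-\eps$. Setting the mean change of $\sum_jQ_j^2$ to zero gives
\[
0=(1-\eps)\E Q_1-\sum_{j=1}^H\E\max(g_j,0)+\sum_{j=1}^H\E(\mu_{j-1}-\mu_j)^2 .
\]
The middle sum is at most $\E Q_1+\eps H$. Given $g_j\ge1$, the variable $\mu_j$ is a fair coin independent of $\mu_{j-1}$. So each term of the last sum is at least $(1-\eps)/2$. Therefore $\eps\,\E Q_1\ge H(1-3\eps)/2\ge H/4$.

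(b) We use two results of \cite{NZJ}, for $f$ satisfying their conditions (C1) and (C2). Every $f$-policy is throughput optimal (Theorem~1 there). In its ranking, the backlog of a node is at least the total backlog of all strictly lower classes (Lemma~8 there).

Call link $j$ \emph{open} if $Q_j\ge1$ and node $j+1$ ranks strictly below node $j$. Only open links are used, and openness does not depend on the current channel. By stability, each link is open for a fraction $1-\eps$ of the time, along a common sequence of horizons. All $H$ links are thus open together at least half of the time. In such a slot $Q_H\ge1$ and $Q_j\ge\sum_{l>j}Q_l$ for all $j$. Hence $Q_1\ge2^{H-2}$. \hfill$\blacksquare$

\end{document}
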